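\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\eop}{\hfill$\rule{.05in}{.1in}$\vspace{.3cm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ps}[1]{\langle #1\rangle\cong P_6}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}

\title{A Short Proof of the Characterization of\\ $P_6$-Free Irredundance Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\it irredundance perfect} when the irredundance number and the domination number agree on all of its induced subgraphs. Zverovich, Skums and Volkmann showed that a $P_6$-free graph has this property exactly when it avoids eleven induced subgraphs. Their argument distinguishes 48 types of components in a minimum counterexample. We give a short, self-contained proof, based on a reduction lemma that leaves only three types.

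\vspace*{.3cm}
{\footnotesize\noindent Keywords: {\it irredundance perfect graphs, domination, forbidden induced subgraphs, $P_6$-free graphs}}
\end{abstract}

We work with finite simple graphs. The subgraph induced by a vertex set $X$ is $\gen X$, the set of vertices having a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. For disjoint sets $X$ and $Y$, the notation $X\sim Y$ says that all edges between them are present, and $X\nsim Y$ says that none is. Braces around a single vertex are often omitted. A vertex outside $X$ is {\it mixed} on $X$ if it has both a neighbor and a non-neighbor there. The vertices of an induced path are always listed in their order along the path.

We say that $D$ {\it dominates} $Y$ if $Y\subseteq N[D]$, and that $D$ {\it misses} a vertex $v$ if $v\notin N[D]$. The least size of a set dominating $V(G)$ is the {\it domination number} $\gamma(G)$.

The {\it private neighborhood} of a vertex $x$ of a set $X$ is
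$$PN(x)=N[x]-N[X-x].$$
The set $X$ is {\it irredundant} if all its private neighborhoods are nonempty, and the {\it irredundance number} $ir(G)$ is the least size of a maximal irredundant set. Maximality has a well-known test.

\begin{prop}[see \cite{CGHM,ZSV}]\label{max}
An irredundant set $X$ with $U=V(G)-N[X]$ is maximal precisely when each vertex of $N[U]$ dominates one of the sets $PN(x)$, $x\in X$.
\end{prop}

Indeed, subsets of irredundant sets are irredundant, so it suffices to try adding one vertex $v$ to $X$. In the enlarged set, $v$ has a private neighbor exactly when $v\in N[U]$, and $x$ keeps one exactly when $v$ does not dominate $PN(x)$.

Minimal dominating sets are maximal irredundant, so $ir(G)\le\gamma(G)$. If equality holds for all induced subgraphs of $G$, then $G$ is {\it irredundance perfect}. The study of this property through forbidden induced subgraphs began with a sufficient condition of Bollob\'as and Cockayne \cite{BC}, which Favaron improved. Let $G_4$ and $G_5=G_4+u_1u_2$ be as in Figure~\ref{fig}, and put $G_1=G_4-v$, $G_2=G_5-v$ and $G_3=G_4-x_1x_2$.

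\begin{thm}[Favaron \cite{Fav}]
Every $\{P_6,C_6,2P_4,G_1,G_2,G_3\}$-free graph is irredundance perfect.
\end{thm}

Favaron expected that it is enough to exclude $P_6$, $G_1$ and $G_2$. After partial progress by Henning \cite{Hen}, this was confirmed in \cite{Pue,VZ1}. Puech \cite{Pue} also verified the conjecture of Faudree, Favaron and Li \cite{FFL} that it is enough to exclude $P_5$, and suggested a common extension.

\begin{conj}[Puech \cite{Pue}]
Every $\{P_6,G_4,G_5\}$-free graph is irredundance perfect.
\end{conj}

This was settled by Volkmann and Zverovich \cite{VZ2}. Finally, Zverovich, Skums and Volkmann \cite{ZSV} found all the $P_6$-free obstructions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
 vx/.style={circle,draw,inner sep=0pt,minimum size=5.6mm,font=\footnotesize},
 po/.style={vx,fill=black!22}]
\begin{scope}
\node[vx](v)at(.6,-.8){$v$};
\node[vx](x1)at(0,0){$x_1$}; \node[vx](x2)at(1.2,0){$x_2$};
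\node[vx](y1)at(0,1){$y_1$}; \node[vx](y2)at(1.2,1){$y_2$};
\node[vx](u1)at(0,2){$u_1$}; \node[vx](u2)at(1.2,2){$u_2$};
\draw (u1)--(y1)--(x1)--(v)--(x2)--(y2)--(u2) (x1)--(x2) (y1)--(y2);
\draw[dotted] (u1)--(u2);
\node at(.6,-1.55){$G_4,\ G_5$};
\end{scope}
\begin{scope}[xshift=3.5cm]
\node[vx](v)at(.6,-.8){$v$};
\node[vx](x1)at(0,0){$x_1$}; \node[vx](x2)at(1.2,0){$x_2$};
\node[vx](y1)at(0,1){$y_1$}; \node[vx](y2)at(1.2,1){$y_2$};
\node[vx](u1)at(0,2){$u_1$}; \node[vx](u2)at(1.2,2){$u_2$};
\node[vx](a)at(-.9,2.9){$u_1'$}; \node[vx](b)at(2.1,2.9){$u_2'$};
\draw (u1)--(y1)--(x1)--(v)--(x2)--(y2)--(u2)--(u1) (x1)--(x2) (y1)--(y2)
      (y1)--(a)--(u2) (y2)--(b)--(u1);
\node at(.6,-1.55){$J$};
\end{scope}
\begin{scope}[xshift=7cm]
\node[vx](v)at(.6,-.8){$v$};
\node[vx](x1)at(0,0){$x_1$}; \node[po](x2)at(1.2,0){$x_2$};
\node[vx](y1)at(0,1){$y_1$}; \node[vx](y2)at(1.2,1){$y_2$};
\node[po](u1)at(0,2){$u_1$}; \node[vx](u2)at(1.2,2){$u_2$};
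\node[vx](b)at(2.1,2.9){$u_2'$};
\draw (u1)--(y1)--(x1)--(v)--(x2)--(y2)--(u2)--(u1) (x1)--(x2) (y1)--(y2)
      (y2)--(b)--(u1);
\draw[dotted] (y1) to[bend left=8] (b);
\node at(.6,-1.55){$A_1,\ A_2$};
\end{scope}
\begin{scope}[xshift=11.2cm]
\node[vx](x1)at(0,0){$x_1$}; \node[vx](x2)at(1.2,0){$x_2$};
\node[po](y1)at(0,1){$y_1$}; \node[po](y2)at(1.2,1){$y_2$};
\node[vx](u1)at(0,2){$u_1$}; \node[vx](u2)at(1.2,2){$u_2$};
\node[vx](a)at(-.9,2.9){$u_1'$}; \node[vx](b)at(2.1,2.9){$u_2'$};
\draw (u1)--(y1)--(x1)--(x2)--(y2)--(u2)--(u1)
      (y1)--(a)--(u2) (y2)--(b)--(u1) (a)--(b);
\node at(.6,-1.55){$A_3$};
\end{scope}
\end{tikzpicture}
\caption{The dotted edges $u_1u_2$ and $y_1u_2'$ belong to $G_5$ and $A_2$, respectively. Poles are shaded.}
\label{fig}
\end{figure}

We keep their numbering. The graph $F_1$ is $G_4$, and $F_2$ is $G_5$ with a new vertex adjacent exactly to $y_1$ and $y_2$. With $J$ as in Figure~\ref{fig},
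$$F_3=J+u_1'u_2',\qquad F_4=F_3+y_1u_2',\qquad F_5=J+y_1u_2'+y_2u_1',\qquad F_6=F_5+u_1'u_2'.$$
Let $A_1=F_3-u_1'$ and $A_2=F_4-u_1'$, each with {\it poles} $u_1,x_2$, and let $A_3=F_3-v-y_1y_2$, with poles $y_1,y_2$. Form $A_i*A_j$ from disjoint copies of $A_i$ and $A_j$ by adding a vertex $w$ adjacent to everything except the four poles. Then
$$F_7=A_1*A_1,\quad F_8=A_1*A_2,\quad F_9=A_2*A_2,\quad F_{10}=A_1*A_3,\quad F_{11}=A_2*A_3.$$

The purpose of this paper is a short proof of their characterization, Theorem~\ref{main}. The proof in \cite{ZSV} sorts the pieces of a minimum counterexample into 48 types, pairs many of them by two algorithmic procedures, and then checks the resulting set type by type. The new ingredient here is a reduction (Lemma~\ref{red}), which says that no group of pieces, taken with suitable neighbors, can be dominated cheaply. Applied to one piece it leaves three types (Lemma~\ref{two}). Applied to two pieces it replaces both pairing procedures (Lemma~\ref{key}).

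Several other ingredients come from \cite{ZSV} and are proved again below. These are the initial decomposition and the choice of a ladder (Lemmas 1--3 there), our Lemma~\ref{roof} (Lemma 6 there), a number of the induced paths used in Lemma~\ref{two}, and the dominating pairs from which $F_7$--$F_{11}$ are recognized (Claims 2 and 3 there).

\begin{thm}[Zverovich, Skums and Volkmann \cite{ZSV}]\label{main}
Among $P_6$-free graphs, the irredundance perfect graphs are exactly those with no induced subgraph isomorphic to one of $F_1,\dots,F_{11}$.
\end{thm}

\pf
In each $F_k$, let $X$ consist of the vertices labeled $x_1$ or $x_2$, and let $U=V(F_k)-N[X]$. Then $PN(x_i)=\{y_i\}$, and Proposition~\ref{max} shows that $X$ is maximal irredundant. So $ir(F_k)\le2$ for $k\le6$, and $ir(F_k)\le4$ for $k\ge7$. For $k\le6$, the sets $N[v]$ and $N[U]$ are disjoint and no single vertex dominates $U$, so $\gamma(F_k)\ge3$.

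Next, the poles are the only dominating pair of $A_i$. In $A_1$ and $A_2$, one member of such a pair lies in $N[v]$. The other must dominate $\{u_1,u_2,u_2'\}$, so it is $u_1$, and then $y_2$ forces the first to be $x_2$. In $A_3$, no vertex dominates $\{u_1,u_1',u_2,u_2'\}$, so the pair avoids $x_1,x_2$ and must be $\{y_1,y_2\}$. In $A_i*A_j$ the closed neighborhoods of the poles are pairwise disjoint and avoid $w$. A dominating set of size at most four would therefore consist of the poles, which miss $w$. Hence $\gamma(F_k)\ge5$ for $k\ge7$, and the condition is necessary.

For sufficiency, suppose that $H$ is a smallest $\{P_6,F_1,\dots,F_{11}\}$-free graph with $ir(H)<\gamma(H)$. Fix a maximal irredundant set $X$ of size $ir(H)$. Put $U=V(H)-N[X]$, and let $W$ be the set of vertices outside $X$ with at least two neighbors in $X$. Every nonempty set $T\subseteq V(H)$ satisfies the following:
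\begin{equation}\label{del}
\parbox{.85\textwidth}{If $X-T$ is a maximal irredundant set of $H-T$, then no set of at most $|T\cap X|$ vertices of $H$ dominates $T$.}
\end{equation}
Otherwise the minimality of $H$ would give $\gamma(H)\le|T\cap X|+\gamma(H-T)\le|T\cap X|+|X-T|=|X|$.

For the vertex set $C$ of a component of $\gen X$, put
$$PN_C=\bigcup_{x\in C}PN(x),\qquad U_C=U\cap N(PN_C),\qquad L_C=C\cup PN_C\cup U_C.$$
We call the connected set $L_C$ a {\it core}. By Proposition~\ref{max}, the cores cover $V(H)-W$.

\begin{lem}\label{cores}
Every component of $\gen X$ has at least two vertices. Distinct cores are disjoint, and no edge joins them.
\end{lem}

\pf
Suppose that $x$ is isolated in $\gen X$. Deleting $T=N[x]$ changes neither $U$ nor the other private neighborhoods, and no remaining vertex dominates $PN(x)$, because $x\in PN(x)$. By Proposition~\ref{max}, $X-x$ is maximal irredundant in $H-T$. This contradicts (\ref{del}).

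Suppose that $L_C\cup L_{C'}$ is connected for some $C\ne C'$, and take a shortest path $x,y,\dots,y',x'$ from $C$ to $C'$ in this set. Then $y\in PN(x)$ and $y'\in PN(x')$, so $y\ne y'$. Adding a neighbor of $x$ in $C$ and a neighbor of $x'$ in $C'$ gives an induced path on at least six vertices.
\eop

A vertex of $W$ {\it touches} a core if it has a neighbor in it, and is {\it full} if it is adjacent to all vertices of some core. A vertex of $W$ that is not full is called {\it local} if it touches just one core, and a {\it link} otherwise. Define the {\it body} and the {\it territory} of $C$ by
\begin{align*}
B_C&=L_C\cup\{\text{local vertices touching }L_C\},\\
T_C&=B_C\cup\{\text{links touching }L_C\}\cup\{c\in W: c\sim L_C\}.
\end{align*}
We abbreviate $L_C,B_C,T_C$ to $L,B,T$, and write $L',B',T'$ for a second component $C'$. An edge of $\gen L$ is a {\it cross edge} unless its ends both lie in $U_C$ or both lie in the same set $PN(x)$. In particular, all edges of $\gen C$ are cross edges.

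\begin{lem}\label{link}
No edge joins two distinct bodies. Moreover, every link $w$ has the following properties.

(a) Let $w$ touch $L'$, let $S$ be a set disjoint from $N[L']$, and let $K$ be the vertex set of a component of $\gen{S-N(w)}$. Then no vertex of $S-K$ is mixed on $K$.

(b) For any body $B$, two adjacent vertices of $B-N(w)$ have the same neighbors in $B\cap N(w)$.

(c) If $w$ touches $L$, then $w$ is adjacent to an end of every cross edge of $L$.
\end{lem}

\pf
A vertex $v$ that is mixed on a connected set starts an induced path $v,a,b$ with $a,b$ in that set. Local vertices and links are mixed on every core they touch. An edge between two bodies would join two local vertices, and their two paths would form an induced $P_6$.

(a) A vertex $a\in S-K$ mixed on $K$ is adjacent to $w$. The path from $a$ into $K$ and the path from $w$ into $L'$ then form an induced $P_6$.

(b) Since $w$ touches a core outside $B$, we may apply (a) with $S=B$.

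(c) Suppose that a component $K$ of $\gen{L-N(w)}$ contains a cross edge $ab$. By (a), no vertex of $L-K$ is mixed on $K$. It follows that $K$ contains some $x\in C$ together with some $y\in PN(x)$. Indeed, if $a,b\in C$, take $x=a$ and any $y\in PN(a)$, and note that $y\nsim b$. Otherwise one end, say $y=a$, lies in some $PN(x)$, and either $x=b$ or $x\nsim b$. Now $y\nsim C-x$ and $C$ is connected, so $C\subseteq K$. No vertex of $L-C$ is adjacent to all of $C$, and $L$ is connected, so $K=L$. Thus $w$ does not touch $L$.
\eop

\begin{lem}\label{red}
(a) If $R$ is a nonempty union of territories, then no set of at most $|R\cap X|$ vertices of $H$ dominates $R$.

(b) Let a set $D$ with $|D|\le|C|$ meet $L$ and dominate $B$. Then $D$ misses a link touching $L$, and so $\gen D$ contains no cross edge of $L$.
\end{lem}

\pf
(a) Deleting $R$ removes some cores and leaves the others intact. Each remaining vertex either is adjacent to all of a remaining core or has no neighbor in a removed core. In both cases a vertex of $W-R$ has two neighbors in $X-R$. Hence, in $H-R$, the vertices of $X-R$ have the same private neighborhoods as before, and the undominated set is $U-R$. Also, each vertex of $N[U]-R$ dominates $PN(x)$ for some $x\in X-R$. This is clear in the first case and follows from Proposition~\ref{max} in the second. Thus $X-R$ is maximal irredundant in $H-R$, and (\ref{del}) applies.

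(b) By (a), $D$ misses a vertex of $T$, and this can only be a link. Now use Lemma~\ref{link}(c).
\eop

In particular $U_C\ne\emptyset$, for otherwise $C$ dominates $B$. We shall use two ways of dominating vertices of a body. The first follows from Proposition~\ref{max}, since no edge joins two bodies:
\begin{equation}\label{trans}
\parbox{.85\textwidth}{Each vertex of $B\cap N[U]$ dominates $PN(x)$ for some $x\in C$. Hence a set meeting every $PN(x)$, $x\in C$, dominates $C\cup(B\cap N[U])$.}
\end{equation}
The second holds because $\gen C$ has no isolated vertex and local vertices of $B$ have two neighbors in $C$:
\begin{equation}\label{swap}
\parbox{.85\textwidth}{If $x\in C$ and a vertex $s$ of $H$ dominates $U_C\cup PN(x)$, then $(C-x)\cup\{s\}$ dominates $B$.}
\end{equation}

A {\it ladder} is a pair of paths $x_1y_1u_1$ and $x_2y_2u_2$, where $x_1,x_2\in X$ are distinct, $y_i\in PN(x_i)$, $u_i\in U$, $u_1\nsim y_2$ and $u_2\nsim y_1$. A {\it roof} of the ladder is a vertex $v$ that forms a triangle with $x_1,x_2$ and satisfies $v\nsim U\cup\{y_1,y_2\}$. Put
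$$\hat N=U\cap N(\{y_1,y_2\}),\qquad N_1=\hat N-N(y_2),\qquad N_2=\hat N-N(y_1).$$

\begin{lem}\label{roof}
If a ladder has a roof $v$, then $y_1\sim y_2$, $N_1\sim N_2$, and $u_1$ or $u_2$ dominates $\hat N$.
\end{lem}

\pf
If $y_1\nsim y_2$, then $\Ps{u_1,y_1,x_1,x_2,y_2,u_2}$ or $\Ps{v,x_1,y_1,u_1,u_2,y_2}$. So $y_1\sim y_2$, and the absence of $F_1$ gives $N_1\sim N_2$. Any pair $\{a,b\}$ with $a\in N_1$ and $b\in N_2$ dominates $\hat N$, since a missed vertex would be adjacent to both $y_1$ and $y_2$ and would complete an $F_2$.

Suppose that $u_i$ misses $u_i'\in\hat N$ for $i=1,2$. By the above, $u_1'\sim\{y_1,u_2\}$ and $u_2'\sim\{y_2,u_1\}$. So the nine named vertices induce $J$, possibly with some of the edges $u_1'u_2'$, $y_1u_2'$, $y_2u_1'$ added. If $u_1'\sim u_2'$, they induce $F_3$, $F_4$ or $F_6$. If not, then $\{u_1',u_2\}$ misses $u_2'$, so $u_1'\notin N_1$. Symmetrically $u_2'\notin N_2$, and we obtain $F_5$.
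\eop

For each $C$, choose a minimal set $Q\subseteq C$ such that every vertex of $U_C$ dominates $PN(x)$ for some $x\in Q$. It exists by (\ref{trans}) and is nonempty. If $|Q|=1$, then some vertex of $PN_C$ dominates $U_C$. If $|Q|\ge2$, choose distinct $x_1,x_2\in Q$, adjacent if possible. By minimality, there is $u_i\in U_C$ that dominates $PN(x_i)$ and no other $PN(x)$ with $x\in Q$. Choosing $y_1\in PN(x_1)-N(u_2)$ and $y_2\in PN(x_2)-N(u_1)$, we obtain {\it the ladder of $C$}. Note that $\hat N=U_C$ if $|Q|=2$.

\begin{lem}\label{two}
Every component $C$ of $\gen X$ has exactly two vertices.
\end{lem}

\pf
Assume that $|C|\ge3$.

\begin{claim}\label{c1}
No vertex of $B-U$ dominates $U_C$.
\end{claim}

\pf
Suppose that $s$ does. By (\ref{trans}) and (\ref{swap}), the set $(C-x)\cup\{s\}$ dominates $B$ for some $x\in C$. By Lemma~\ref{red}(b), this set misses a link $w$ touching $L$, and $C-x$ is independent. So $\gen C$ is a star with center $x$. Fix a leaf $z$. Lemma~\ref{link}(c) gives $w\sim\{x\}\cup PN(z)$. The vertex $s$ is adjacent to $x$ or to a leaf, and in the latter case Lemma~\ref{link}(b) again gives $s\sim x$. As $s\sim U_C$ and $x\nsim U_C$, the same lemma gives $w\sim U_C$. By (\ref{swap}), the set $(C-z)\cup\{w\}$ dominates $B$. It contains an edge of $\gen C$, contrary to Lemma~\ref{red}(b).
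\eop

Hence $|Q|\ge2$. Consider the ladder of $C$, and put $Z=C-\{x_1,x_2\}$.

\begin{claim}\label{c2}
We have $u_1\nsim u_2$ and $y_1\sim y_2$, and the ladder has no roof.
\end{claim}

\pf
Suppose that $u_1\sim u_2$. Then $x_1$ dominates $C$, since an induced path $x_1,z,z'$ in $C$ would give $\Ps{u_2,u_1,y_1,x_1,z,z'}$. So does $x_2$, and thus every vertex of $Z$ is a roof. By Lemma~\ref{roof} and symmetry, $u_2$ dominates $\hat N$. Since $C-x_2$ contains an edge, (\ref{swap}) and Lemma~\ref{red}(b) show that $u_2$ misses some $u_3\in U_C$. As $u_3\notin\hat N$, it dominates $PN(x_3)$ for some $x_3\in Q\cap Z$. Choose $y_3\in PN(x_3)-N(u_2)$. The paths $x_2y_2u_2$ and $x_3y_3u_3$ form a ladder with roof $x_1$, so $u_2\sim u_3$ by Lemma~\ref{roof}, a contradiction.

Thus $u_1\nsim u_2$, and Lemma~\ref{roof} excludes a roof. If $y_1\nsim y_2$, then a shortest path from $x_1$ to $x_2$ in $C$ extends through $y_1,u_1$ and $y_2,u_2$ to an induced path on at least six vertices.
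\eop

If $\{i,j\}=\{1,2\}$, $z\in Z$ and $z\sim x_i$, then $u_j,y_j,y_i,x_i,z$ is an induced path. It cannot be extended, so
\begin{equation}\label{spread}
\text{$x_i$ is adjacent to every neighbor of $z$ that is missed by $\{y_1,y_2,u_1,u_2\}$.}
\end{equation}
In particular, neither $x_1$ nor $x_2$ is mixed on a component of $\gen Z$. Since $C$ is connected, $\{x_1,x_2\}$ dominates $Z$.

\begin{claim}\label{c3}
After exchanging the indices if necessary, $x_2\sim Z$, $\hat N=U_C$, and no vertex $u\in U$ is adjacent to both $u_1$ and $y_2$.
\end{claim}

\pf
First let $x_1\nsim x_2$. Then $x_1$ and $x_2$ have neighbors in a common component of $\gen Z$, and hence a common neighbor $z\in Z$. If $z'\in Z$ and $z'\nsim x_2$, then $z'\sim x_1$, $z'\nsim z$ and $\Ps{z',x_1,z,x_2,y_2,u_2}$. So $x_2\sim Z$. The set $Q$ is independent by the choice of $x_1,x_2$, so $|Q|=2$ and $\hat N=U_C$. A vertex $u$ as in the claim would give $\Ps{u_1,u,y_2,x_2,z,x_1}$.

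Now let $x_1\sim x_2$. Extend $\{y_1,y_2\}$ to a set $Y$ by choosing one vertex $y_z\in PN(z)$ for each $z\in Z$. Since $y_1y_2$ is a cross edge, $Y$ misses some $t\in B$ by Lemma~\ref{red}(b). By (\ref{trans}), $t\notin C\cup N[U]$, and in particular $t\notin PN(x_1)\cup PN(x_2)$. As $t$ is not a roof, it has a neighbor $z\in Z$. We may assume that $z\sim x_2$. Then $t\sim x_2$ by (\ref{spread}), and $x_1\nsim\{z,t\}$ because there is no roof. Observe that
\begin{equation}\label{nest}
U\cap N(y_{z'})\subseteq N(y_1)\quad\text{for every }z'\in Z\cap N(x_2).
\end{equation}
Indeed, $z'\nsim x_1$, so a vertex $u$ violating this gives $\Ps{u,y_{z'},z',x_2,x_1,y_1}$ if $y_{z'}\nsim y_1$, and $\Ps{u,y_{z'},y_1,x_1,x_2,t}$ otherwise.

Write $y=y_z$. By (\ref{nest}), $y\nsim u_2$. Also $y\nsim u_1$, for otherwise $zyu_1$ and $x_2y_2u_2$ form a ladder with roof $t$, forcing $u_1\sim u_2$. Hence $y\sim y_1$, or else $\Ps{y,z,x_2,x_1,y_1,u_1}$. In turn $y\sim y_2$, or else $\Ps{t,z,y,y_1,y_2,u_2}$.

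If $z'\in Z$ and $z'\sim x_1$, then $z'\nsim\{z,t\}$ by (\ref{spread}), and $\Ps{z',x_1,y_1,y,z,t}$. So $x_2\sim Z$. Since $Y$ dominates $U_C$, (\ref{nest}) now gives $\hat N=U_C$. Finally, a vertex $u$ as in the claim gives $\Ps{u_1,u,y,z,x_2,x_1}$ if $u\sim y$, and $\Ps{u_1,u,y_2,y,z,t}$ otherwise.
\eop

By Lemma~\ref{red}(b), the set $\{x_2,y_1,y_2\}$ misses some $s\in B$, and $s\notin C\cup U$ by Claim~\ref{c3}. If $s\in PN(x_1)$, then $\Ps{s,u_1,y_1,y_2,x_2,z}$ for any $z\in Z$. So $s$ has a neighbor $z\in Z$. Now $s$ is adjacent to each $u\in N_1$, or else $\Ps{s,z,x_2,y_2,y_1,u}$. In particular $s\sim u_1$. It follows that $s$ is adjacent to each $u\in U\cap N(y_2)$, or else $\Ps{u_1,s,z,x_2,y_2,u}$. Thus $s$ dominates $\hat N=U_C$. This contradicts Claim~\ref{c1} and proves Lemma~\ref{two}.
\eop

For each component $C=\{x_1,x_2\}$ we now choose a pair $D_C\subseteq L$ that dominates $B$.

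\smallskip
{\bf Type 1.} $|Q|=1$. Some $y\in PN_C$ dominates $U_C$. By (\ref{trans}), we can number $C$ so that $y$ also dominates $PN(x_1)$. Using (\ref{swap}), take $D_C=\{y,x_2\}$.

{\bf Type 2.} $|Q|=2$ and $\{y_1,y_2\}$ dominates $B$. Take $D_C=\{y_1,y_2\}$.

{\bf Type 3.} $|Q|=2$ and $\{y_1,y_2\}$ misses some $v\in B$. By (\ref{trans}), $v$ lies outside the set $C\cup N[U]$, which contains $L$. So $v$ is local, and is a roof. By Lemma~\ref{roof}, we may assume that $u_1$ dominates $\hat N=U_C$. Using (\ref{swap}), take $D_C=\{u_1,x_2\}$.
\smallskip

The union $I$ of these pairs dominates all bodies and all full vertices. Since $|I|=|X|<\gamma(H)$, it misses a link. {\it From now on, $w$ is a link missed by $I$ that touches as few cores as possible.}

\begin{lem}\label{few}
If $w$ touches distinct cores $L$ and $L'$, then every link touching $L$ touches $L'$ or is adjacent to $w$.
\end{lem}

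\pf
Let $w'$ be a link for which this fails, and let $S$ consist of $w'$ and all cores it touches. Then $S$ is connected, meets $N(w)$, and is disjoint from $N[L']$. Let $K$ be the component of $\gen{S-N(w)}$ containing $w'$. Some $a\in S-K$ has a neighbor in $K$, and $a\sim K$ by Lemma~\ref{link}(a). So $K-w'$ lies in the core of $a$. The link $w'$ has a neighbor $a'$ in another core. Then $a'\notin K$, so also $a'\sim K$, which forces $K=\{w'\}$. Thus every neighbor of $w'$ in a core is a neighbor of $w$. Hence $w'$ is missed by $I$ and touches fewer cores than $w$, a contradiction.
\eop

The next observation will be applied both to $w$ and to other links. Suppose that $|Q|=2$, that $\{i,j\}=\{1,2\}$, that $u_i$ dominates $U_C$, and that $\{u_i,x_j\}$ misses a link $w'$ touching $L$. Then
\begin{equation}\label{trace}
w'\sim PN_C\cup\{x_i\},\qquad
N(m)\cap\{y_1,y_2\}=
\begin{cases}\{y_i\}&\text{if }m\in U,\\ \{y_j\}&\text{if }m\notin U\end{cases}
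\quad\text{for all }m\in B-N(w').
\end{equation}
The first assertion follows from Lemma~\ref{link}(c). For the second, note that $m\in N[u_i]$ if $m\in U$. Otherwise $m$ is $x_j$ or is local, so $m\in N[x_j]$. In both cases Lemma~\ref{link}(b) applies.

\begin{lem}\label{rest}
Let $w$ touch $L$, and put $M=B-N(w)$. For type 1, $x_1$ dominates $M$. For type 2, $y_1\nsim y_2$ and $M\subseteq PN_C$. For every type, the ends of some cross edge of $L$ dominate $M$.
\end{lem}

\pf
For type 1, Lemma~\ref{link}(c) gives $w\sim U_C\cup PN(x_2)$, and $x_1$ dominates the rest of $B$. For type 2, it gives $y_1\nsim y_2$ and $w\sim C\cup U_C$. A local vertex of $M$ would be adjacent to some $y_i$ and to both $x_1$ and $x_2$, contrary to Lemma~\ref{link}(b). So $M\subseteq PN_C$. For these two types we take the edge $x_1x_2$. For type 3, (\ref{trace}) shows that $y_1$ dominates $M\cap U$ and that $x_1$ dominates $M-U$.
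\eop

\begin{lem}\label{key}
If $w$ touches $L$, then no vertex of $H$ dominates $M=B-N(w)$.
\end{lem}

\pf
Suppose that $q$ dominates $M$, so that $\{q,w\}$ dominates $B$. Let $L'$ be another core touched by $w$. By Lemma~\ref{rest}, the ends of a cross edge $ab$ of $L'$ dominate $B'-N(w)$. By Lemmas~\ref{link}(c) and~\ref{few},
\begin{equation}\label{wab}
\text{$\{w,a,b\}$ dominates $T'$ and all links touching $L$.}
\end{equation}
By Lemma~\ref{red}(a), the set $\{q,w,a,b\}$ does not dominate $T\cup T'$. It therefore misses a vertex $c$ with $c\sim L$.

We have $x_1\nsim PN(x_2)\cup U_C$, $x_2\nsim PN(x_1)\cup U_C$ and $U_C\ne\emptyset$. So the non-adjacent pairs of $L$ that meet $C$ form a connected graph on $L$. Since $w$ is mixed on $L$, one such pair $\{p,r\}$ has $w\sim p$ and $w\nsim r$. Put $D=\{r,c,p,w\}$.

By Lemma~\ref{link}(c), we may assume that $w\sim a$. Then $r,c,p,w,a$ is an induced path. It cannot be extended, so $D$ dominates $N[a]$. As $b\nsim\{r,c,p\}$, this gives $w\sim b$, and by the same argument $D$ dominates $N[b]$. Thus $D$ dominates everything listed in (\ref{wab}). Moreover, $c$ dominates $L$, and a vertex of $\{p,r\}\cap C$ dominates the local and full vertices of $T$. Hence $D$ dominates $T\cup T'$, contrary to Lemma~\ref{red}(a).
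\eop

It remains to find a forbidden graph. Let $L$ be any core touched by $w$, and put $M=B-N(w)$. Lemmas~\ref{rest} and~\ref{key} exclude type 1. For the other two types, if $u_i$ dominates $U_C$, then by (\ref{swap}) and Lemma~\ref{red}(b) there is a link $w'$ satisfying (\ref{trace}).

Suppose that $C$ has type 2. Neither $u_1$ nor $u_2$ dominates $U_C$, since the resulting link $w'$ would dominate $M\subseteq PN_C$. A vertex of $U_C$ adjacent to both $y_1$ and $y_2$ would also dominate $M$, by Lemma~\ref{link}(b) and because $\{y_1,y_2\}$ dominates $B$. Hence $U_C=N_1\cup N_2$. Further, $N_1\sim N_2$, as non-adjacent $u\in N_1$ and $u'\in N_2$ give $\Ps{u,y_1,x_1,x_2,y_2,u'}$. So $u_i$ misses some $u_i'\in N_i$ for $i=1,2$. The ladder together with $u_1',u_2'$ induces $A_3$, and $w$ is adjacent to all its vertices except the poles.

Suppose that $C$ has type 3, so that $w$ satisfies (\ref{trace}) with $i=1$. If $u_2$ dominated $U_C$, some link $w'$ would satisfy (\ref{trace}) with $i=2$. No vertex $m$ fits both descriptions, so $w'$ would dominate $M$. Hence $u_2$ misses some $u_2'\in U_C$. By Lemma~\ref{roof}, $u_2'\notin N_1$, and so $u_2'\sim\{y_2,u_1\}$. By the same lemma, the ladder together with its roof $v$ and $u_2'$ induces $A_1$ or $A_2$. By (\ref{trace}), $w$ is adjacent to all its vertices except the poles.

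In both cases $w$ has a neighbor in $U$, so $w$ dominates some $PN(x)$ by Proposition~\ref{max}. The core containing $x$ is touched by $w$. It is not of type 2, where $w\nsim\{y_1,y_2\}$, so its body contains a copy of $A_1$ or $A_2$ as above. A second core touched by $w$ supplies a copy of $A_1$, $A_2$ or $A_3$ in its own body. No edge joins the two bodies, so these copies and $w$ induce one of $F_7,\dots,F_{11}$. This contradiction proves Theorem~\ref{main}.
\eop

The exclusion of $P_6$ is used already in Lemma~\ref{cores} to separate the cores, so the argument does not answer the next question, raised in \cite{ZSV}.

\begin{prob}[Zverovich, Skums and Volkmann \cite{ZSV}]
Which $P_7$-free graphs are irredundance perfect?
\end{prob}

\end{document}
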